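# Sharp volume bounds for submersions of 3-manifolds to the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iwakura proved that the simplicial volume of a 3-manifold with toroidal boundary is at most $3.6099\ldots$ times its $\partial$-stable map complexity. We replace this constant by $1$, show that $1$ is optimal, and determine the hyperbolic manifolds for which equality holds. We also bound the complexity above by the size of any branched ideal triangulation, which gives its exact value for infinitely many hyperbolic manifolds. A final section removes hypotheses from Iwakura's Euler characteristic and signature formulas and constructs a $\partial$-fold map $\mathbb CP^2\setminus\operatorname{Int}D^4\to\mathbb R^3$.

## 1. Introduction

Let $N$ be a compact connected oriented 3-manifold with non-empty boundary. Write $\|N\|$ for its simplicial volume relative to the boundary.

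Call $F\colon N\to\mathbb R^2$ *admissible* if it is a submersion, $F|_{\partial N}$ has only fold singularities, and the image of the fold curve has only transverse double points. These are the stable $\partial$-fold maps without singular points of [Iw]; see [SY] for the stability criterion.

An *orbit* of $F$ is a connected component of a fiber. It is a point (a boundary definite fold point), an arc, or a circle. An arc is transverse to $\partial N$ at its ends. All other boundary points on arcs and circles are boundary indefinite fold points, which we call *tangencies*. An orbit has at most two tangencies, and we call it *double* if it has two. Double arcs and double circles are the singular fibers $\mathrm{bII}^{21}$ and $\mathrm{bII}^{20}$ of [Iw]. Put
$$w(F)=\#\{\text{double arcs}\}+2\,\#\{\text{double circles}\},\qquad \mathrm{smc}^\partial(N)=\min_{F\text{ admissible}}w(F).$$

### Previous results

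By doubling and applying a theorem of Ishikawa–Koda [IK], Iwakura [Iw, Theorem 5.12] proved that for toroidal boundary
$$\|N\|\le \frac{V_{\rm oct}}{V_{\rm tet}}\,\mathrm{smc}^\partial(N),\qquad \frac{V_{\rm oct}}{V_{\rm tet}}=3.6099\ldots\tag{1}$$
Here $V_{\rm tet}$ and $V_{\rm oct}$ are the volumes of the regular ideal tetrahedron and octahedron. In the other direction, [Iw] shows only that $\mathrm{smc}^\partial(N)$ is finite.

There are related results for flows. For non-singular gradient flows, Katz [Ka] identified the least number of doubly tangent trajectories with a complexity of branched spines, and bounded it below by $\operatorname{vol}/V_{\rm tet}$ in the hyperbolic case. Alpert–Katz [AK] gave a simplicial volume bound, with a dimensional constant, for flows whose trajectories are all arcs or points.

These results do not bound $\mathrm{smc}^\partial$ in either direction. A submersion may have circle fibers, and the trajectories of a flow need not be the fibers of any submersion to the plane. We overcome both difficulties.

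### New results

An ideal triangulation is *branched* if the vertices of each tetrahedron are ordered and all face gluings preserve the orders.

**Theorem 1.**

(a) If every component of $\partial N$ is a torus or a sphere, then $\|N\|\le \mathrm{smc}^\partial(N)$.

(b) If $N$, with arbitrary boundary, has a branched ideal triangulation with $t$ tetrahedra, then $\mathrm{smc}^\partial(N)\le t$.

(c) Suppose that $\operatorname{Int}N$ is complete hyperbolic of finite volume. Then $\|N\|=\mathrm{smc}^\partial(N)$ if and only if $\operatorname{Int}N$ has a branched triangulation by regular ideal tetrahedra.

**Corollary 2.** Every connected $d$-fold cover $N$ of the figure-eight knot exterior satisfies $\mathrm{smc}^\partial(N)=\|N\|=2d$. Hence the constant in (a) is optimal. For knot exteriors we have:

| knot | $4_1$ | $5_2$ | $6_1$ | $7_2$ | $6_2$ |
|---|---|---|---|---|---|
| lower bound from (1) | 1 | 1 | 1 | 1 | 2 |
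| $\mathrm{smc}^\partial$ | 2 | 3 | 4 | 4 | $\ge5$ |

Sections 2–5 prove these statements. Section 6 is independent of them and extends the other two main formulas of [Iw]. Theorem 5 gives the Euler characteristic formula for all targets without the nice-dimensions hypothesis, together with a fiberwise version. Theorem 6 gives the signature congruence for arbitrary boundary and for Morin singularities. Proposition 7 settles the case $\mathbb CP^2\setminus\operatorname{Int}D^4\to\mathbb R^3$ left open in [Iw].

## 2. The ideal cycle of an admissible map

Fix an admissible map $F$. The orientations of $N$ and $\mathbb R^2$ orient the orbits.

### Local models

Extend $F$ to a submersion of a slightly larger open manifold. An arc or circle orbit then has a neighbourhood with coordinates $(x,y,z)$ in which $F=(x,y)$ and $z$ increases along orbits. By the Morse lemma with parameters, $N$ is given near a tangency by $u(x,y)\le(z-z_0)^2$ with $du\ne0$. On a double orbit the two functions $u$ are independent, because the fold images cross transversely. So a double orbit has a neighbourhood in $N$ of the form
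$$|x|,|y|<\epsilon,\qquad x\le(z+2)^2,\qquad y\le(z-2)^2,\qquad -4\le z\le4.\tag{2}$$
For an arc, the bottom $z=-4$ and the top $z=4$ lie in $\partial N$. For a circle they are identified. We call the two parabolic pieces of $\partial N$ *notches*.

For an orbit with fewer tangencies, omit one or both quadratic inequalities. A point orbit has the model $z^2\le x$.

### Removing the circles

Let $X$ be the union of the circle orbits. The models show that $X$ is closed. They also show that it is an oriented circle bundle over a compact surface with corners $\Sigma$, locally modelled on $\mathbb R^2$, $\{x\le0\}$ or $\{x,y\le0\}$. Since $\Sigma$ immerses in the plane, it has no closed component, so the bundle is trivial.

Remove a collar of $\partial\Sigma$ to obtain a smooth compact surface $\Sigma_0$. Let $X_0\cong\Sigma_0\times S^1$ be its preimage, which lies in $\operatorname{Int}N$. Every orbit in $N\setminus\operatorname{Int}X_0$ that misses $\partial N$ lies in the resulting collar $T\times[0,1)$ of a unique torus $T\subset\partial X_0$.

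Let $M$ be a component of $N\setminus\operatorname{Int}X_0$, with universal cover $\widetilde M$ and fundamental group $\Gamma$.

### The colouring

Let $\mathcal C$ be the set of components of $\partial\widetilde M$; we call its elements *colours*. Define $\kappa\colon\widetilde M\to\mathcal C$ as follows.

- If the lifted orbit of $p$ meets the preimage of $\partial N$, follow it backwards from $p$ until it first does so, allowing time zero. Let $\kappa(p)$ be the component reached.
- Otherwise $p$ lies in a lifted collar $\widetilde T\times[0,1)$. Put $\kappa(p)=\widetilde T$.

The first rule is a version of the gradient spine of [Ka]. The function $\kappa$ is equivariant, and each boundary component has its own colour.

Let $\mathcal A_k$ be the space of real alternating chains $[c_0,\dots,c_k]$ on $\mathcal C$, modulo the action of $\Gamma$. Colouring the vertices of lifted singular simplices defines a chain map $\kappa_*\colon C_k(M)\to\mathcal A_k$. It vanishes on $C_k(\partial M)$ for $k\ge1$.

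Call a point *special* if it is the top end of a double arc or a tangency of a double circle. There are exactly $w(F)$ special points in $N$. Each special point $q\in M$ determines an ordered quadruple $\tau_q$ of colours, up to $\Gamma$.

- For a double arc, $\tau_q$ lists the colours of the bottom, the first notch, the second notch and the top.
- For a double circle, unroll (2) so that $z\in\mathbb R$. Let $\alpha_i$ and $\beta_i$ be the colours of the notches at $z=8i-2$ and $z=8i+2$. Let $\omega$ be the colour of $\{x,y<0\}$. The tangencies at $z=6$ and $z=10$ receive the quadruples
$$(\omega,\alpha_0,\beta_0,\alpha_1),\qquad(\omega,\beta_0,\alpha_1,\beta_1).\tag{3}$$
The class $g\in\Gamma$ of the circle fixes $\omega$ and sends $\alpha_i,\beta_i$ to $\alpha_{i+1},\beta_{i+1}$.

**Proposition 3.**

(i) There are a relative fundamental cycle $m$ of $M$ and signs $\epsilon_q$ such that $\kappa_*m=\sum_{q}\epsilon_q[\tau_q]$, where $q$ runs over the special points of $M$.

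(ii) The triangular faces of the $\tau_q$ can be matched in pairs so that matched faces are equal, as ordered triples, up to $\Gamma$.

*Proof.* (i) We first check that $\kappa$ takes at most three values near any lift of a non-special point.

- Near a point orbit, or a circle without tangency, there is one colour.
- The model of an arc with at most one tangency contains at most three pieces of $\partial N$.
- In the model of a double arc, the fourth piece is the top, and it colours only its own points.
- Near a point of a circle with one tangency, only the collar colour and the colours of two consecutive lifts of the notch can occur.
- Near a point of a double circle with $2<z<6$, the colour is $\beta_0$ for $y\ge0$, $\alpha_0$ for $y<0\le x$, and $\omega$ for $x,y<0$. The other half of the circle is symmetric.

Now let $q$ be special, with $\tau_q=(c_0,c_1,c_2,c_3)$. By symmetry we may assume $q=(0,0,z_q)$, where $z_q=4$ for an arc and $z_q=6$ for a circle. For small $\delta$, the set
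$$E_q=N\cap\{|x|,|y|\le\delta,\ |z-z_q|\le1\}$$
is a ball neighbourhood of $q$ in $M$, and these balls are disjoint.

Give index $3$ to the points of $E_q\cap\partial N$. In the circle case, also give index $3$ to the points with $x\ge0$ and $z\ge6$. Give each remaining point the index
$$2\ \text{ if }y\ge0,\qquad 1\ \text{ if }y<0\le x,\qquad 0\ \text{ if }x,y<0.$$
By the definition of $\kappa$, a point of index $i$ has colour $c_i$.

Triangulate $M$ so that the balls $E_q$ and their bottom faces are subcomplexes. Let $m$ be the fundamental cycle of a sufficiently fine subdivision. By the Lebesgue number lemma, each simplex outside the balls has at most three colours, so it contributes zero to $\kappa_*m$.

The index function sends the fundamental chain of $E_q$ to $d\,[0,1,2,3]$ for some integer $d$. We show that $d=\pm1$ by Sperner's argument. Taking boundaries, $\pm d$ is the signed number of triangles of $\partial E_q$ with indices $0,1,2$.

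These three indices accumulate together only on the axis $x=y=0$. The axis meets $\partial E_q$ at $q$, at the centre of the bottom face, and, in the circle case, at the centre of the top face. On $\partial E_q$ near $q$ only index $3$ occurs, and on the top face index $1$ does not occur. So for a fine subdivision only the bottom face contributes.

The bottom face carries only the indices $0,1,2$, and its boundary has exactly one edge with indices $0,1$. Taking boundaries once more gives $d=\pm1$.

(ii) Consider a tangency on an orbit that is not double. Assign to it the ordered triple of colours (bottom, notch, top) if the orbit is an arc, and (collar, notch, next lift of the notch) if it is a circle. Up to $\Gamma$, this triple is locally constant along the fold curve.

Cut the fold curve at the tangencies of the double orbits. Each double orbit is adjacent to four ends of the resulting open arcs, lying over the four half-axes in (2).

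For a double arc, these four ends carry exactly the four faces of $\tau_q$. For a double circle they carry
$$(\omega,\alpha_0,\alpha_1),\quad(\omega,\beta_0,\beta_1),\quad(\alpha_0,\beta_0,\alpha_1),\quad(\beta_0,\alpha_1,\beta_1).$$
Match the faces at the two ends of each open arc. The four remaining faces of (3) are $(\omega,\beta_0,\alpha_1)$, which occurs twice, and the pair $(\omega,\alpha_0,\beta_0)$ and $(\omega,\alpha_1,\beta_1)=g(\omega,\alpha_0,\beta_0)$. Match these accordingly. ∎

## 3. Proof of Theorem 1(a)

We use Gromov's principle that amenable groups are invisible to simplicial volume [Gr], through the following standard facts. See [Fr, Chapters 3–7] and, for (S4), also [B+].

**(S1)** There is a class $\eta\in H^3_b(M,\partial M)$ with $\|\eta\|\le1$ and $\langle\eta,[M,\partial M]\rangle=\|M\|$.

**(S2)** A connected manifold with amenable fundamental group has zero bounded cohomology in positive degrees.

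**(S3)** Suppose $\Gamma=\pi_1M$ acts on a set $\mathcal C$ with amenable stabilizers. The bounded alternating functions on $\mathcal C^{*+1}$ and the bounded singular cochains of $\widetilde M$ are both strong relatively injective resolutions of $\mathbb R$, and both compute $H_b^*(\Gamma)$ isometrically. Hence a bounded equivariant chain map between them extending the identity of $\mathbb R$ induces an isometric isomorphism on the cohomology of the invariant subcomplexes.

**(S4)** For 3-manifolds bounded by spheres and tori, simplicial volume is subadditive under gluing boundary components. No $\pi_1$-injectivity is required.

The boundary of $M$ consists of spheres and tori, so the stabilizers of colours are abelian. Thus (S3) applies to $\kappa^*$. Given $\delta>0$, there is therefore an invariant alternating cocycle $\varphi$ on $\mathcal C^4$, with $\|\varphi\|_\infty\le1+\delta$, such that $\kappa^*\varphi$ represents the image of $\eta$ in $H^3_b(M)$.

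The cocycle $\kappa^*\varphi$ vanishes on $\partial M$. By (S2), the map $H^3_b(M,\partial M)\to H^3_b(M)$ is injective, so $\kappa^*\varphi$ represents $\eta$ itself. Proposition 3(i) gives
$$\|M\|=\sum_{q\in M}\epsilon_q\varphi(\tau_q)\le(1+\delta)\,\#\{\text{special points in }M\}.$$

Each component of $X_0\cong\Sigma_0\times S^1$ has a self-covering of degree two, so $\|X_0\|=0$. Let $\delta\to0$, sum over the components $M$, and apply (S4). We obtain $\|N\|\le w(F)$. ∎

## 4. Proof of Theorem 1(b)

Call a map $D^2\to\mathbb R^2$ *folded* if it is an immersion outside finitely many disjoint interior annuli $S^1\times[-1,1]$, and on each annulus has the form $(\theta,s)\mapsto\psi(\theta,s^2)$ for an immersion $\psi$ of $S^1\times[0,1]$. The next lemma is an elementary case of Eliashberg's theory of folds [El].

**Lemma 4.** Let $g$ be a germ along $\partial D^2$ of an immersion into $\mathbb R^2$. If $g|_{\partial D^2}$ has odd rotation number, then $g$ extends to a folded map of $D^2$.

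*Proof.* Up to a diffeomorphism of $D^2$, the germ is determined by an immersed closed curve together with the side to which the inner collar is sent. Orient the curve so that this side is on the left, and let $r$ be its rotation number. Call the curve *fillable* if the germ has a folded extension.

Fillability is invariant under regular homotopy. It suffices to pass from a curve $\{s=0\}$ to a graph $\{s=f(\theta)\}$, with $|f|<c$, in an immersed tubular neighbourhood. Say the collar lies in $s\le0$. Attach an annulus that runs up to $s=c$, folds, runs down to $s=-c$, folds, and runs up to the graph. By the Whitney–Graustein theorem, fillability therefore depends only on $r$.

An embedded disc realizes $r=1$. Attaching an annulus with one fold changes the side of the collar, and so replaces $r$ by $-r$. Joining two folded discs by an immersed band replaces $r_1,r_2$ by $r_1+r_2-1$. Thus $-1$ is realized, then every negative odd integer, and then every odd integer. ∎

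Fix a branched ideal triangulation of $N$ with $t$ tetrahedra. The dual handle decomposition has a 0-handle for each tetrahedron, a 1-handle for each face, and a 2-handle for each edge. Let $H$ be the union of the 0-handles and 1-handles.

**Step 1: the map on $H$.** We use the blocks of the flow associated with a branched spine [BP]. Let
$$B=\{(x,y,z):\ |x|,|y|\le1,\ |z|\le4,\ x\le(z+2)^2,\ y\le(z-2)^2\}.$$
This is a ball. Label its bottom, its two notches and its top by $0,1,2,3$, in order of height.

The rest of $\partial B$ is foliated by vertical segments. Four of them are tangent to a notch. Their neighbourhoods are hexagons touching the discs $013$, $012$, $023$ and $123$. What remains consists of six rectangles, one for each pair of labels. Thus $B$ is an ordered tetrahedron with its vertices and edges truncated. We take a copy of $B$ as each 0-handle.

Each hexagon, with its vertical foliation, is a copy of
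$$Y=\{(u,z):\ |u|\le\epsilon,\ |z|\le1,\ u\le z^2\}.$$
The bottom, parabola and top of $Y$ correspond to the vertices of the face in increasing order. Since the face gluings preserve order, the 1-handles can be taken to be copies of $Y\times[0,1]$. The vertical directions then fit together to give a nowhere zero vector field $\xi$ on $H$.

On each 0-handle, let $F$ be the projection to $(x,y)$ followed by an embedding of the square in the plane. Choose the embedding so that the orientation of the plane and $\xi$ together give the orientation of $N$. The germs at the two ends of each 1-handle are then compatibly oriented. Hence $F$ extends over the handle as $(u,z,s)\mapsto b(u,s)$, where $b$ is an immersed band.

The orbits in $H$ are the vertical segments. Exactly $t$ of them have two tangencies, and the corresponding fold images cross transversely.

The attaching annulus of each 2-handle $D^2\times[0,1]$ is a union of vertical segments without tangencies. After rounding corners, we have $F(p,z)=g_e(p)$ near this annulus, where $g_e$ is a germ of an immersion along $\partial D^2$. Orient $D^2$ so that $g_e$ preserves orientation. Let $r_e$ be the rotation number of $g_e|_{\partial D^2}$.

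**Step 2: making every $r_e$ odd.** The map $F$ and the field $\xi$ frame $TH$, and so define a spin structure on $H$. The loop $dg_e\colon\partial D^2\to GL_2^+(\mathbb R)$ has degree $r_e-1$. So this spin structure extends over the corresponding 2-handle exactly when $r_e$ is odd.

Inserting a curl in one band $b$ changes the framing by a full turn along that 1-handle. This changes the spin structure by the class in $H^1(H;\mathbb Z/2)$ dual to the cocore. Such classes generate $H^1(H;\mathbb Z/2)$. Every oriented 3-manifold is spin, so we can insert curls until the spin structure extends over $N$. Then every $r_e$ is odd.

**Step 3: the 2-handles.** Extend each $g_e$ to a folded map by Lemma 4. Away from its fold annuli, put $F(p,z)=g_e(p)$. Over a fold annulus put
$$F(\theta,s,z)=\psi(\theta,h(s,z)),\qquad h(s,z)=s^2+\delta z\,\phi(s),\qquad 0\le z\le1.$$
Here $\phi\ge0$ equals $1$ for $|s|\le\frac14$ and vanishes for $|s|\ge\frac12$, and $\delta>0$ is small.

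The derivative $h_s$ vanishes only at $s=0$, where $h_z=\delta$. Thus $F$ is a submersion. Its restrictions to $z=0$ and $z=1$ each have one fold circle, at the levels $h=0$ and $h=\delta$ respectively.

The orbits in this region are the components of the level sets of $(\theta,h)$. None is a circle, since $h$ has no critical point on the rectangle. Each contains at most one fold point, since $\delta\ne0$.

We now have a submersion $F\colon N\to\mathbb R^2$ with only folds on the boundary and with no circle orbits. Only the $t$ orbits from Step 1 contain more than one fold point.

**Step 4: stability.** By multijet transversality there are admissible maps $F_k$ converging to $F$ in the $C^\infty$ topology. Suppose that $p_k\ne q_k$ are fold points on one orbit $\gamma_k$ of $F_k$. After passing to a subsequence, $p_k\to p$, $q_k\to q$, and $\gamma_k$ converges in the Hausdorff metric to a connected subset of a fiber of $F$.

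We have $p\ne q$, because the fold curves converge smoothly and $F$ immerses its fold curve. So $\{p,q\}$ is one of the $t$ pairs from Step 1. By transversality, each such pair gives exactly one nearby double point of the fold image of $F_k$.

For large $k$, the orbit $\gamma_k$ lies in the corresponding block, and $z$ is strictly monotone along it. So it is an arc. Hence $w(F_k)\le t$ for large $k$. ∎

## 5. The equality case and examples

**Proof of Theorem 1(c).** Recall that $\|N\|=\operatorname{vol}(N)/V_{\rm tet}$, and that an ideal tetrahedron has volume at most $V_{\rm tet}$, with equality only if it is regular [Th, Chapters 6–7]. If there is a branched triangulation by $t$ regular ideal tetrahedra, then $\|N\|=t$, and (a) and (b) give equality.

Conversely, let $F$ be admissible with $w(F)=\|N\|$. Write $\operatorname{Int}N=\mathbb H^3/G$.

*A volume formula.* For each component $M$ as in Section 2, choose a map $e\colon\mathcal C\to\partial\mathbb H^3$, equivariant under $\Gamma\to G$, as follows. Send a colour lying over $\partial N$ to its cusp point. Send a colour lying over $\partial X_0$ to a point fixed by the image of its stabilizer. Such a point exists because that image is an abelian subgroup of a torsion-free Kleinian group.

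The maps $e\circ\kappa$ induce a $G$-equivariant function on the preimage of $N\setminus\operatorname{Int}X_0$ in $\widetilde N$. Extend it to an arbitrary equivariant function $k\colon\widetilde N\to\overline{\mathbb H}{}^3$. Assign to each singular 3-simplex the signed volume of the geodesic simplex spanned by the $k$-images of its lifted vertices. This defines a bounded cocycle $\Omega$ that vanishes on $\partial N$ and on $\partial X_0$.

By the prism operator, the class of $\Omega$ in $H^3(N,\partial N)$ is the same for all equivariant $k$ sending boundary components to their cusp points. Taking $k$ to be the developing map on the interior gives Thurston's straightening [Th, Chapter 6]. Hence $\langle\Omega,[N,\partial N]\rangle=\operatorname{vol}(N)$.

The contribution of $X_0$ is zero, since $\Omega$ is bounded and $\|X_0\|=0$. By Proposition 3(i),
$$\operatorname{vol}(N)=\sum_q\epsilon_q\operatorname{Vol}(e\tau_q).\tag{4}$$
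The sum has $w(F)=\operatorname{vol}(N)/V_{\rm tet}$ terms. Therefore each $\epsilon_q\,e\tau_q$ is a positively oriented regular ideal tetrahedron.

*All vertices are cusp points.* This needs checking only for $e(\omega)$ in (3). Put $e(\omega)=\infty$ in the upper half-space model, so that $g$ acts by $\zeta\mapsto\lambda\zeta+\mu$. Both tetrahedra in (3) are regular, so
$$|e\alpha_0-e\beta_0|=|e\beta_0-e\alpha_1|=|e\alpha_1-e\beta_1|.$$
Hence $|\lambda|=1$. The element $g$ acts non-trivially because $e\alpha_0\ne e\alpha_1$, and $G$ has no elliptic elements. So $g$ is parabolic and $e(\omega)$ is a cusp point.

*The tetrahedra tile.* Since their vertices are cusp points, the $G$-translates of these tetrahedra form a locally finite family in $\mathbb H^3$. Their sum is a cycle, because each $\kappa_*m$ is a cycle. So it has constant multiplicity away from the 2-faces, and (4) shows that the multiplicity is $1$. All the tetrahedra are positively oriented, so they tile $\mathbb H^3$.

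By Proposition 3(ii), every face of a tile is also a face of a second tile, and the two tiles order its vertices in the same way. The tiling therefore descends to a branched triangulation of $\operatorname{Int}N$ by regular ideal tetrahedra. ∎

**Proof of Corollary 2.** Thurston's triangulation of the figure-eight complement by two regular ideal tetrahedra is branched; see [BGP, §2.1]. It lifts to every finite cover, which proves the first statement.

By [BGP, Theorem 1.2], the complement of the twist knot $K_n$ has a branched ideal triangulation with $\lfloor(n+4)/2\rfloor$ tetrahedra. For $K_3=5_2$, $K_4=6_1$ and $K_5=7_2$, Theorem 1(b) gives the upper bounds $3,4,4$.

The volumes of $5_2$, $6_1$, $7_2$ and $6_2$ are $2.82\ldots$, $3.16\ldots$, $3.33\ldots$ and $4.40\ldots$, and $V_{\rm tet}=1.0149\ldots$. So Theorem 1(a) gives the lower bounds $3,4,4,5$. ∎

## 6. The Euler characteristic and signature formulas

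In this section $N$ is a compact $n$-manifold, and $L$ is an $l$-manifold without boundary, with $n>l$. A map $F\colon N\to L$ is *$\partial$-Morin* if $F$ and $F|_{\partial N}$ have only Morin singularities and the singular set $S(F)$ misses $\partial N$. It is *$\partial$-fold* if all these singularities are folds.

Suppose $n-l$ is odd. At a point of type $A_k$, the last component of the normal form is
$$x_l^{k+1}+\sum_{r<k}x_rx_l^{k-r}+\sum\pm x_j^2,$$
with an additional term $\pm x_n$ at a boundary point, where $N=\{x_n\ge0\}$. For odd $k$, the parity of the number of minus signs defines the sets $A_k^\pm$ in the interior and ${}^\partial\!A_k^\pm$ on the boundary [Iw, §4]. Put
$$\mathcal E=\sum_{k\text{ odd}}\Big(\chi(\overline{A_k^+})-\chi(\overline{A_k^-})\Big),\qquad \mathcal E^\partial=\sum_{k\text{ odd}}\Big(\chi(\overline{{}^\partial\!A_k^+})-\chi(\overline{{}^\partial\!A_k^-})\Big).$$
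For odd $k$, let $\varepsilon=\pm1$ on $A_k^\pm$ and $\varepsilon=\pm\frac12$ on ${}^\partial\!A_k^\pm$. Let $\varepsilon=0$ elsewhere.

Iwakura proves $\chi(N)=\mathcal E+\frac12\mathcal E^\partial$ for $n$ even and $l$ odd, provided that $L=\mathbb R^l$, or $F$ is $\partial$-fold, or $(n,l)$ lies in the nice dimensions [Iw, Theorems 4.3, 4.5, 4.6]. A short addition to the doubling argument removes these provisos.

**Theorem 5.** For every $\partial$-Morin map with $n-l$ odd,
$$\chi(N)-\tfrac12\chi(\partial N)=\mathcal E+\tfrac12\mathcal E^\partial.$$
Moreover, for every $y\in L$,
$$\chi(F^{-1}(y))-\tfrac12\chi(F^{-1}(y)\cap\partial N)=\sum_{p\in F^{-1}(y)}\varepsilon(p).$$

*Proof.* The double $f\colon DN\to L$ is a Morin map. Its singular set consists of two copies of $S(F)$ and one of $S(F|_{\partial N})$, with the same types and signs [Iw, Proposition 3.5].

A small perturbation of $f$ is again Morin, and changes the signed strata only by an isotopy. By multijet transversality, we can choose it so that the images of the strata $A_k$ meet in general position. Morin germs are stable, so the perturbed map is stable by Mather's multigerm criterion [Ma], whatever the dimensions.

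For a stable Morin map of a closed manifold with odd difference of dimensions, the Euler characteristic of the source is $\sum_{k\text{ odd}}(\chi(\overline{A_k^+})-\chi(\overline{A_k^-}))$ [DF, Theorem 6.2]. This gives $2\chi(N)-\chi(\partial N)=2\mathcal E+\mathcal E^\partial$.

For the second formula, use the unperturbed $f$. Its fiber $f^{-1}(y)$ is the double of $F^{-1}(y)$ along $F^{-1}(y)\cap\partial N$. This fiber is an odd-dimensional manifold away from finitely many cone points $p$, with links $\Lambda_p$. Removing the cones gives
$$\chi(f^{-1}(y))=\sum_p\big(1-\tfrac12\chi(\Lambda_p)\big).$$
Near a point of type $A_k$, the fiber is $\{x_l^{k+1}+\sum\pm x_j^2=0\}$. For even $k$ this is a topological manifold, and the point contributes $0$. For odd $k$, with $\nu$ minus signs, the link is $S^{\nu-1}\times S^{n-l-\nu}$, and the point contributes $(-1)^\nu$. Now divide by two. ∎

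Next let $N$ be an oriented 4-manifold and $L$ a parallelized 3-manifold. Along $\partial N$, the splitting $TN\cong\ker dF\oplus F^*TL$ defines a spin structure $s$. Let $\mu$ be its Rokhlin invariant, that is, the signature modulo $16$ of a spin 4-manifold bounded by $(\partial N,s)$. Put
$$\rho=\dim H_0(\partial N;\mathbb Z/2)+\dim H_1(\partial N;\mathbb Z/2).$$

**Theorem 6.** For every $\partial$-Morin map $F\colon N^4\to L^3$, with no condition on $\partial N$,
$$\sigma(N)+S(F)\cdot S(F)\equiv\mu+2\rho+\mathcal E^\partial+2\,\#A_3(F)\pmod4.$$

If $\partial N$ is an integral homology sphere, then $\mu\equiv0\pmod8$ and $\rho=1$. For $\partial$-fold maps we then recover [Iw, Theorem 4.8]. The same two boundary terms occur in Kirby and Melvin's congruence for the defect of a framing [KM].

*Proof.* Write $S=S(F)$. Choose a spin manifold $W$ with boundary $(\partial N,s)$, and put $Z=N\cup(-W)$. Then $\sigma(Z)\equiv\sigma(N)-\mu\pmod{16}$.

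The coframe of $L$ pulls back to three sections of $T^*N$. They are dependent exactly along $S$, and they degenerate transversely there. So $S$ is dual to the relative class $w_2(N,s)$. The corresponding class of $W$ vanishes, so $S$ is dual to $w_2(Z)$.

The Guillou–Marin formula [KT, Theorem 6.3] states that $S\cdot S-\sigma(Z)\equiv2\beta\pmod{16}$, where the Brown invariant $\beta$ has the parity of $\chi(S)$. Hence
$$\sigma(Z)\equiv S\cdot S+2\chi(S)\pmod4.\tag{5}$$

By the exact sequence of $(W,\partial W)$, the number $\chi(W)+\rho$ has the parity of the rank of the mod $2$ intersection form of $W$. This form is alternating, so its rank is even. Since $\chi(N)+\chi(W)=\chi(Z)\equiv\sigma(Z)\pmod 2$, we get $\chi(N)\equiv\sigma(Z)+\rho\pmod2$.

The surfaces $\overline{A_1^\pm}$ cover $S$ and meet along circles, so $\mathcal E\equiv\chi(S)+\#A_3(F)\pmod2$. Theorem 5 now gives
$$2\chi(S)\equiv2\sigma(Z)+2\rho-\mathcal E^\partial+2\,\#A_3(F)\pmod4.$$
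Substituting this into (5) proves the theorem. ∎

In [Iw], the congruence is applied to the question whether $\mathbb CP^2\setminus\operatorname{Int}D^4$ admits a $\partial$-fold map to $\mathbb R^3$, and the question is left open. The answer is yes.

**Proposition 7.** Every oriented $D^2$-bundle over $S^2$, and in particular $\mathbb CP^2\setminus\operatorname{Int}D^4$, admits a $\partial$-fold map to $\mathbb R^3$.

*Proof.* We use the following case of a theorem of Eliashberg and Mishachev ([EM1, §3], [EM2, 2.2.1]). Suppose a closed hypersurface is transverse to a line field $\zeta_0$, and $\zeta_0$ is homotopic near the hypersurface to a line field $\zeta_1$. Then a $C^0$-small isotopy carries the hypersurface to one having only fold tangencies with $\zeta_1$.

Let $\pi\colon P\to S^2\subset\mathbb R^3$ be an oriented Euclidean plane bundle, and put $F(v)=(1+|v|^2)\pi(v)$. This map has a definite fold along the zero section. Elsewhere it is a submersion, with kernel spanned by the angular field $\partial_\theta$.

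The unit circle bundle is transverse to the radial field $\partial_r$. The fields $\cos t\,\partial_r+\sin t\,\partial_\theta$, for $0\le t\le\pi/2$, join $\partial_r$ to $\partial_\theta$. So the unit circle bundle is isotopic, away from the zero section, to a hypersurface on which $F$ has only folds. By isotopy extension, this hypersurface bounds a copy of the disc bundle. The restriction of $F$ to that copy is a $\partial$-fold map. ∎
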